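\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Teich}{\mathcal{T}_{g,n}}
\newcommand{\TA}{\widetilde{\mathcal{A}}_{g,n}}
\newcommand{\TAres}{\widetilde{\mathcal{A}}'_{g,n}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Res}{Res}

\title{Local sections of the holonomy map\\ of affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Apisa, Bainbridge and Wang,
  extending work of Veech, that the critical points of the holonomy map
  of complex affine surfaces are exactly the translation surfaces of
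  finite area. Instead of differentiating the holonomy map, we write
  down a local section of it, by multiplying a flat one-form by an
  explicit function and regluing one disk. The function is supplied by
  the Riemann--Roch theorem. The same construction proves their theorem
  on the isoresidual foliation.
\end{abstract}

\section{Introduction}

Let $X$ be a closed Riemann surface and $C\subset X$ a finite set of
\emph{cone points}. An \emph{affine structure} on $(X,C)$ is a
meromorphic connection $\nabla$ on the cotangent bundle $\Omega_X$ whose
poles are simple and lie in $C$. It is determined by its \emph{flat form}
$\omega$, a nonzero multivalued solution of $\nabla\omega=0$. The local
primitives of $\omega$ are charts on $X\setminus C$ which differ by
complex affine maps. We call $(X,C,\nabla)$, or just $X$, an \emph{affine
surface}. It is a \emph{translation surface} if $\omega$ is a
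single-valued meromorphic form, and such a surface has \emph{finite area}
exactly when $\omega$ is holomorphic on all of $X$.

\paragraph{The holonomy map.}

Continuation along a loop $\gamma$ multiplies $\omega$ by a constant
$\chi(\gamma)$, and $\chi\in H^1(X\setminus C,\cx^*)$ is the
\emph{holonomy} of $X$.\footnote{In \cite{ABW25} holonomy is defined with
flat vector fields. This replaces $\chi$ by $\chi^{-1}$ and affects
neither theorem.} Fix a closed oriented surface $\Sigma$ of genus $g$ and
a set $S\subset\Sigma$ of $n\geq1$ points, with $2g-2+n>0$. The affine
surfaces marked by $(\Sigma,S)$ form a complex manifold $\TA$, and
holonomy is a holomorphic map
\[
  \Hol\colon\TA\to H^1(\Sigma\setminus S,\cx^*).
\]
The equivalence of (a) and (b) below is the submersion theorem of
Apisa--Bainbridge--Wang \cite[Theorem~1.5]{ABW25}. Our argument gives (c)
at no extra cost.

\begin{thm}\label{T:main}
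  For $X\in\TA$, the following are equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item $X$ is not a translation surface of finite area;
  \item $\Hol$ is a submersion at $X$;
  \item $\Hol$ takes every neighborhood of $X$ onto a neighborhood of
    $\Hol(X)$.
  \end{enumerate}
\end{thm}

The idea is as follows. Pick a point $q\notin C$, and represent the
desired change of holonomy by a small meromorphic form $\beta$ which is
allowed a pole of high order at $q$. Outside a disk around $q$, the form
$e^{\int\beta}\omega$ defines an affine structure with the desired
holonomy. This structure can be filled in provided that one number
vanishes, namely the integral of the form around the disk. We make it
vanish by passing to
\[
  (1-sf)\,e^{\int\beta}\,\omega,
\]
where $f$ is a meromorphic function whose only pole is $q$, and solving a
linear equation for $s\in\cx$. For this we need $\Res_q f\omega\neq0$,
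and by Riemann--Roch there is such an $f$ unless $\omega$ is a global
holomorphic form. Zeros, poles and trivial holonomy need no separate
treatment. The proof is given in \S\ref{sec:sections}.

\paragraph{The isoresidual foliation.}

Let $\TA(\mu)$ be the stratum on which the cone points have orders
$\mu=(m_1,\dots,m_n)$; orders are defined in \S\ref{sec:affine}. Its
holonomy lies in the set $H_\mu$ of characters with value $e^{2\pi i m_j}$
around the $j$th puncture, which is a coset of $H^1(\Sigma,\cx^*)$.
Suppose that the set $P\subset S$ of points of negative integer order is
nonempty, and let $\Gamma\subset\Sigma$ be an embedded tree with
$\Gamma\cap S=P$. The flat form has a meromorphic branch $\omega_\Gamma$
near $\Gamma$, unique up to scale. Let $\TAres(\mu)\subset\TA(\mu)$ be the
open set of surfaces which are not translation surfaces and for which
$\omega_\Gamma$ has a nonzero residue. On this set, put
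\[
  \Res_\Gamma(X)=[\Res_p\omega_\Gamma]_{p\in P}\in\proj(\cx^P).
\]
In \S\ref{sec:isoresidual}, we replace the single linear equation above by
a linear system and obtain \cite[Theorem~1.6]{ABW25}. Since the orders are
fixed, the target of $\Hol$ in that theorem is to be read as $H_\mu$.

\begin{thm}\label{T:residue}
  The map
  $\Hol\times\Res_\Gamma\colon\TAres(\mu)\to H_\mu\times\proj(\cx^P)$
  is a submersion. The holomorphic foliation by its fibers is the same for
  all $\Gamma$ and is preserved by the mapping class group, so it passes
  to moduli space.
\end{thm}

\paragraph{Connections to previous work.}

Veech \cite{Veech} proved that (a) implies (b) for surfaces without poles.
Apisa, Bainbridge and Wang \cite{ABW25} prove the general case twice. Both
proofs identify the tangent space of $\TA$ with a hypercohomology group,
and compute the derivative of $\Hol$ by means of the Gauss--Manin
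connection and the algebraic de Rham theorem. The first proof then
dualizes this derivative. The second places it in a spectral sequence,
which also yields Theorem~\ref{T:residue}. They point out a further route
through the monodromy theorems for meromorphic projective structures of
Iwasaki \cite{Iwasaki}, Luo \cite{Luo} and S\'erandour \cite{Serandour}.

The proof here uses none of these results, and needs no description of the
tangent space of $\TA$ or of Teichm\"uller space. Its inputs are the
Riemann--Roch theorem, Stokes' theorem and the universal property of
Teichm\"uller space. We do not recover the cohomological formulas of
\cite{ABW25} or their extension of the moduli space to stable curves.

The devices that we combine are classical. Multiplication by
$e^{\int\beta}$, for $\beta$ without the extra pole, is due to Veech
\cite{Veech} and is called the exponential action in \cite{ABW23}.
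Regluing a disk is Schiffer's interior variation \cite{SS}, and we carry
it out with a cutoff function, as in the Ehresmann--Thurston principle
\cite[Proposition~5.1]{Thurston}. Removing the periods of a one-form with
a zero-free multiplier is the method by which Gunning and Narasimhan
\cite{GN} immerse open Riemann surfaces in the plane. The two lemmas of
\S\ref{sec:forms} are standard, and we include their proofs.

\section{Families of affine surfaces}
\label{sec:affine}

In this section, we recall the complex structure of $\TA$ and show how to
build holomorphic maps into it by regluing a disk.

\paragraph{Flat forms.}

In a local coordinate $w$, write $\nabla dw=\eta\otimes dw$. The flat
forms are the multiples of $e^{-\int\eta}dw$, so they have no zeros on
$X\setminus C$. If $w$ is centered at a cone point $c$, then
$\omega=w^m h(w)\,dw$ with $h$ holomorphic and nonzero, and
$m=-\Res_c\eta$ is the \emph{order} of $c$. The holonomy around $c$ is
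$e^{2\pi i m}$. If $\theta$ is a meromorphic form whose poles are simple
and lie in $C$, then $\nabla-\theta$ is an affine structure with flat form
$e^{\int\theta}\omega$. All of this applies to open Riemann surfaces too.

\paragraph{The complex structure.}

A family of affine structures on a holomorphic family of pointed Riemann
surfaces is \emph{holomorphic} if the forms $\eta$ depend holomorphically
on the parameter. Over a small open subset of the Teichm\"uller space
$\Teich$, the universal curve carries such a family $\nabla^0$, as
$H^1(\Omega_X(C))=0$. The complex structure of $\TA$ is defined by using
$\nabla\mapsto\nabla-\nabla^0$ to identify it locally with the holomorphic
vector bundle $E\to\Teich$ whose fibers are $H^0(\Omega_X(C))$; see
\cite{ABW23,ABW25}. In particular, $\TA$ carries a holomorphic family, so
orders, holonomy, and integrals of a normalized flat form along curves in
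$X\setminus C$ vary continuously, and $\Hol$ and $\Res_\Gamma$ are
holomorphic.

A holomorphic family $\nabla_t$ of marked affine surfaces over a complex
manifold $B$ defines a holomorphic map $B\to\TA$. Indeed, by the universal
property of $\Teich$ \cite[Chapter~XV]{ACG}, the underlying family of
marked pointed curves is the pullback of the universal one by a
holomorphic map $\kappa\colon B\to\Teich$, and
$\nabla_t-\kappa^*\nabla^0$ is a local holomorphic section of $\kappa^*E$.

\paragraph{Regluing a disk.}

From now on, fix $X\in\TA$, with flat form $\omega$ and holonomy $\chi$,
and fix a point $q\in X\setminus C$. After rescaling $\omega$, there is a
disk $D\subset X\setminus C$ with a coordinate $z\colon D\to\{|z|<3\}$,
centered at $q$, such that $dz$ is a branch of $\omega$. Put
\[
  Y=X\setminus\{|z|\leq1\},\qquad A=Y\cap D=\{1<|z|<3\}.
\]

\begin{lem}\label{L:reglue}
  Let $\nabla_t$, for $t$ in a ball $B\subset\cx^k$ around $0$, be a
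  holomorphic family of affine structures on $(Y,C)$ with
  $\nabla_0=\nabla$. Suppose that $\nabla_t$ has a nonzero single-valued
  flat form $\omega_t$ on $A$, holomorphic in $t$, with $\omega_0=dz$ and
  \[
    \int_{|z|=2}\omega_t=0.
  \]
  Then, after shrinking $B$, there is a holomorphic map $B\to\TA$,
  $t\mapsto X_t$, with $X_0=X$, such that $X_t$ has the same underlying
  marked surface as $X$ and agrees with $(Y,\nabla_t)$ outside
  $\{|z|\leq2\}$.
\end{lem}

\begin{proof}
  By hypothesis, $\phi_t(z)=2+\int_2^z\omega_t$ is single-valued and
  holomorphic on $A\times B$, and $\phi_0(z)=z$. Choose a smooth function
  $\rho$ on $D$ which is $0$ for $|z|\leq3/2$ and $1$ for $|z|\geq2$, and
  set
  \[
    \Phi_t=z+\rho\cdot(\phi_t-z)\colon D\to\cx.
  \]
  For $|z|\leq3/2$ we have $d\Phi_t=dz$, and for $|z|\geq2$ we have
  $d\Phi_t=\omega_t\neq0$. On the compact annulus in between, $\Phi_t\to z$
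  in $C^1$ as $t\to0$. After shrinking $B$, each $\Phi_t$ is therefore a
  local diffeomorphism.

  Cover $X\times B$ by the product charts on
  $(X\setminus\{|z|\leq2\})\times B$ and by local restrictions of the map
  $(z,t)\mapsto(\Phi_t(z),t)$ on $D\times B$. The transition between the
  two kinds of chart is $(z,t)\mapsto(\phi_t(z),t)$, which is holomorphic.
  This atlas makes $X\times B\to B$ a holomorphic family of closed Riemann
  surfaces, with holomorphic sections $\{c\}\times B$ for $c\in C$. On $D$,
  use the connection which is trivial in the charts $\Phi_t$. It agrees
  with $\nabla_t$ on the overlap, since $d\Phi_t=\omega_t$ is flat for
  both. We obtain a holomorphic family of marked affine surfaces, and its
  fiber over $0$ is $X$ because $\Phi_0=z$.
\end{proof}

Every loop in $X\setminus C$ can be pushed off $\{|z|\leq2\}$, so the
holonomy of $X_t$ is read off from $\nabla_t$.

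\section{Forms with an auxiliary pole}
\label{sec:forms}

In this section, we find the forms $\beta$ and the function $f$ described
in the introduction. Let $R$ be the space of meromorphic functions on $X$
with no pole other than $q$. We use two cases of the Riemann--Roch theorem
\cite[\S\S16--17]{Forster}:
\begin{equation}\label{eq:RR}
  h^0(\cO_X(Nq))=N+1-g,\qquad h^0(\Omega_X(\Delta))=g-1+\deg\Delta,
\end{equation}
for $N>2g$ and for any nonzero effective divisor $\Delta$.

A meromorphic form with poles in $C\cup\{q\}$ and no residue at $q$ has a
well-defined period class $[\beta]\in H^1(X\setminus C,\cx)$.

\begin{lem}\label{L:classes}
  There is a vector space $V$ of meromorphic forms on $X$, holomorphic off
  $C\cup\{q\}$, with at worst simple poles along $C$ and no residue at $q$,
  such that $\beta\mapsto[\beta]$ is an isomorphism
  $V\to H^1(X\setminus C,\cx)$.
\end{lem}

\begin{proof}
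  Fix $N>2g$. By \eqref{eq:RR}, the forms in $H^0(\Omega_X(C+(N+1)q))$
  with no residue at $q$ make up a space of dimension at least $g+n+N-1$.
  Those with $[\beta]=0$ are the differentials of functions in
  $H^0(\cO_X(Nq))$, and make up a space of dimension $N-g$. So
  $\beta\mapsto[\beta]$ has rank at least
  $2g+n-1=\dim H^1(X\setminus C,\cx)$. Take $V$ to be a complement of its
  kernel.
\end{proof}

\begin{lem}\label{L:extend}
  Let $\xi$ be a germ of a holomorphic one-form at $q$. If
  $\Res_q f\xi=0$ for all $f\in R$, then $\xi$ extends to a holomorphic
  one-form on $X$.
\end{lem}

\begin{proof}
  Let $N>2g$. The residue at $q$ is a perfect pairing between principal
  parts $a_1z^{-1}+\dots+a_Nz^{-N}$ and germs of holomorphic forms modulo
  $z^Ndz$. By \eqref{eq:RR}, the principal parts of functions in
  $H^0(\cO_X(Nq))$ form a subspace of dimension $N-g$, so its annihilator
  has dimension $g$. The $g$-dimensional space $H^0(\Omega_X)$ maps to this
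  annihilator by the residue theorem. The map is injective, since a nonzero
  holomorphic form has only $2g-2$ zeros, and hence bijective. Thus there
  is a unique $\alpha_N\in H^0(\Omega_X)$ congruent to $\xi$ modulo
  $z^Ndz$. By uniqueness, $\alpha_N$ does not depend on $N$, so its germ at
  $q$ is $\xi$.
\end{proof}

\section{Sections of holonomy}
\label{sec:sections}

In this section, we prove Theorem~\ref{T:main}. Submersions are open, so
(b) implies (c), and two implications remain.

\begin{proof}[Proof that (a) implies (b)]
  A holomorphic extension to $X$ of the germ $dz$ at $q$ would be flat, by
  the identity theorem, contrary to (a). So Lemma~\ref{L:extend} gives an
  $f\in R$ with $\Res_q f\,dz=1$.

  For $\beta\in V$, let $u_\beta$ be the multivalued integral of $\beta$
  from the point $z=2$. Since $\beta$ has no residue at $q$, integrating
  within $D$ gives a single-valued branch of $u_\beta$ on
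  $D\setminus\{q\}$. Using this branch, define
  \[
    s(\beta)=\frac{\Res_q e^{u_\beta}\,dz}{\Res_q f e^{u_\beta}\,dz}.
  \]
  The singularity at $q$ may be essential, but both residues are integrals
  over $|z|=2$ and so are holomorphic in $\beta$. At $\beta=0$ they equal
  $0$ and $1$. Hence $s$ is holomorphic near $0$, and $s(0)=0$.

  As $f$ is bounded on $Y$, the function $1-s(\beta)f$ has no zeros on $Y$
  when $\beta$ is small. The forms
  \[
    \omega_\beta=\bigl(1-s(\beta)f\bigr)\,e^{u_\beta}\,\omega
  \]
  are then the flat forms of the holomorphic family of affine structures
  $\nabla-\beta-d\log(1-s(\beta)f)$ on $(Y,C)$. On $A$ they have
  single-valued branches, whose integrals over $|z|=2$ vanish by the choice
  of $s(\beta)$. Lemma~\ref{L:reglue} gives a holomorphic map
  $\beta\mapsto X_\beta\in\TA$, defined near $0\in V$, with $X_0=X$.

  The factor $1-s(\beta)f$ is single-valued, so
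  \[
    \Hol(X_\beta)=\chi\cdot\exp[\beta].
  \]
  By Lemma~\ref{L:classes}, the right-hand side is a local biholomorphism
  from $V$ to $H^1(X\setminus C,\cx^*)$. By the chain rule, the derivative
  of $\Hol$ at $X$ is onto.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
  Suppose that $\omega$ is a holomorphic form on $X$, so that $\chi=1$.
  Since $\omega$ is not exact, there is a smooth simple closed curve
  $a\subset X\setminus C$ with $\int_a\omega\neq0$. This curve does not
  separate $X$. Transport it to nearby surfaces by a smooth trivialization
  of the family over $\TA$. By continuity, $X$ has a neighborhood $U$ on
  which every cone point has order with real part greater than $-1$, and on
  which the flat form, continued once along $a$, has nonzero integral.

  For $\lambda\in\cx^*$, define a character by
  $\chi_\lambda(\gamma)=\lambda^{\gamma\cdot a}$, where $\gamma\cdot a$ is
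  the intersection number. Suppose that $X'\in U$ has holonomy
  $\chi_\lambda$. This character is trivial around the cone points, so
  their orders are integers, and hence nonnegative. It is also trivial on
  all loops which miss $a$. The flat form of $X'$ therefore has a
  single-valued holomorphic branch $\omega'$ on the compact connected
  surface obtained by cutting $X'$ along $a$. Its values on the two copies
  of $a$ differ by the factor $\lambda$, and Stokes' theorem gives
  \[
    (1-\lambda)\int_a\omega'=0.
  \]
  Thus $\lambda=1$. Since $\chi_\lambda\to1$ as $\lambda\to1$, the set
  $\Hol(U)$ is not a neighborhood of $1$.
\end{proof}

\section{The isoresidual foliation}
\label{sec:isoresidual}

In this section, we prove Theorem~\ref{T:residue}. Let $X\in\TAres(\mu)$,
identify $(\Sigma,S)$ with $(X,C)$ by the marking, and choose $q$ and $D$
so that the closure of $D$ misses $\Gamma$.

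Let $V_0\subset V$ consist of the forms with no residues along $C$. They
are holomorphic off $q$, and $\beta\mapsto[\beta]$ identifies $V_0$ with
$H^1(X,\cx)$. For $\beta\in V_0$, define a linear map
$L_\beta\colon R\to\cx\times\cx^P$ by
\[
  L_\beta(f)=\Bigl(\Res_q fe^{u_\beta}dz,\
  \bigl(\Res_p fe^{u_\beta}\omega_\Gamma\bigr)_{p\in P}\Bigr).
\]
Here $u_\beta$ is the branch used in \S\ref{sec:sections} near $q$, and its
continuation along a fixed path near $\Gamma$. For each $f$, the vector
$L_\beta(f)$ is holomorphic in $\beta$.

\begin{lem}\label{L:onto}
  The map $L_0$ is onto.
\end{lem}

\begin{proof}
  Suppose that constants $b$ and $b_p$ satisfy
  \begin{equation}\label{eq:relation}
    b\Res_q f\,dz+\sum_{p\in P}b_p\Res_p f\omega_\Gamma=0
    \qquad\text{for all } f\in R.
  \end{equation}
  Taking $f=1$ shows that the residues of the germs $b_p\omega_\Gamma$ sum
  to zero. By \eqref{eq:RR} and the residue theorem, this is the only
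  condition on the principal parts of a meromorphic form. So there is a
  meromorphic form $\alpha$, holomorphic off $P$, with the same principal
  part as $b_p\omega_\Gamma$ at each $p\in P$.

  The residue theorem for $f\alpha$ turns \eqref{eq:relation} into
  $\Res_q f(b\,dz-\alpha)=0$. By Lemma~\ref{L:extend}, we may add a
  holomorphic form to $\alpha$ to arrange that $\alpha=b\,dz$ near $q$.
  Then $\alpha$ is a flat meromorphic form on $X$, and it vanishes because
  $X$ is not a translation surface. Hence $b=0$. Since $\omega_\Gamma$ has
  a pole at each $p\in P$, every $b_p$ is zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:residue}]
  By Lemma~\ref{L:onto}, there is a subspace $F\subset R$ which $L_0$ maps
  isomorphically to $\cx\times\cx^P$. Then $L_\beta|_F$ is invertible for
  small $\beta$. We have $L_0(1)=(0,r_0)$, where $r_0\neq0$ is the residue
  vector of $\omega_\Gamma$. For $(\beta,r)\in V_0\times\cx^P$ near
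  $(0,r_0)$, the linear system
  \[
    L_\beta(1+f_{\beta,r})=(0,r)
  \]
  therefore has a unique solution $f_{\beta,r}\in F$. It is holomorphic in
  $(\beta,r)$ and vanishes at $(0,r_0)$, so $1+f_{\beta,r}$ has no zeros on
  $Y$ for $(\beta,r)$ near that point.

  As in \S\ref{sec:sections}, apply Lemma~\ref{L:reglue} to the flat forms
  $(1+f_{\beta,r})e^{u_\beta}\omega$. Its hypothesis is the first equation
  of the system. The orders of the cone points do not change, so we obtain
  a holomorphic map $(\beta,r)\mapsto X_{\beta,r}\in\TAres(\mu)$ taking
  $(0,r_0)$ to $X$. By the remaining equations,
  \[
    (\Hol\times\Res_\Gamma)(X_{\beta,r})
    =\bigl(\chi\cdot\exp[\beta],\,[r]\bigr).
  \]
  The right-hand side is a submersion to $H_\mu\times\proj(\cx^P)$, so
  $\Hol\times\Res_\Gamma$ is a submersion at $X$.

  Let $\Gamma'$ be another tree, and scale $\omega_{\Gamma'}$ to agree with
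  $\omega_\Gamma$ near some $p_1\in P$. Near $p\in P$ we then have
  $\omega_{\Gamma'}=\chi(\ell_p)\,\omega_\Gamma$, where the loop $\ell_p$
  runs from $p_1$ to $p$ in $\Gamma'$ and returns in $\Gamma$. (The value
  $\chi(\ell_p)$ makes sense because $\chi$ is trivial around the points of
  $P$.) These factors are constant on the fibers of $\Hol$, so
  $\Hol\times\Res_\Gamma$ and $\Hol\times\Res_{\Gamma'}$ have the same
  fibers. Finally, a change of marking acts by an automorphism on the
  characters and replaces $\Gamma$ by another tree. It therefore takes
  fibers to fibers.
\end{proof}

\begin{thebibliography}{ABW25}

\bibitem[ABW23]{ABW23}
P.~Apisa, M.~Bainbridge, and J.~Wang.
Moduli spaces of complex affine and dilation surfaces.
\emph{J. Reine Angew. Math.} 796 (2023).

\bibitem[ABW25]{ABW25}
P.~Apisa, M.~Bainbridge, and J.~Wang.
Holonomy of affine surfaces.
arXiv:2508.00100, 2025.

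\bibitem[ACG11]{ACG}
E.~Arbarello, M.~Cornalba, and P.~A. Griffiths.
\emph{Geometry of Algebraic Curves, Volume II}.
Springer, 2011.

\bibitem[For81]{Forster}
O.~Forster.
\emph{Lectures on Riemann Surfaces}.
Springer, 1981.

\bibitem[GN67]{GN}
R.~C. Gunning and R.~Narasimhan.
Immersion of open Riemann surfaces.
\emph{Math. Ann.} 174 (1967), 103--108.

\bibitem[Iwa91]{Iwasaki}
K.~Iwasaki.
Moduli and deformation for Fuchsian projective connections on a Riemann
surface.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 38 (1991), 431--531.

\bibitem[Luo93]{Luo}
F.~Luo.
Monodromy groups of projective structures on punctured surfaces.
\emph{Invent. Math.} 111 (1993), 541--555.

\bibitem[S\'er23]{Serandour}
T.~S\'erandour.
Meromorphic projective structures, opers and monodromy.
arXiv:2309.02203, 2023.

\bibitem[SS54]{SS}
M.~Schiffer and D.~C. Spencer.
\emph{Functionals of Finite Riemann Surfaces}.
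Princeton University Press, 1954.

\bibitem[Thu79]{Thurston}
W.~P. Thurston.
\emph{The Geometry and Topology of Three-Manifolds}.
Princeton lecture notes, 1979.

\bibitem[Vee93]{Veech}
W.~A. Veech.
Flat surfaces.
\emph{Amer. J. Math.} 115 (1993), 589--689.

\end{thebibliography}

\end{document}
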